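\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bK}{\overline{\mathcal{K}}}
\newcommand{\Y}{\mathcal{Y}}
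\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\Kt}{\mathrm{K}_2}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\bnum}{\begin{enumerate}[{\rm (i)}]}
\newcommand{\ee}{\end{enumerate}}

\title[Real simple modules and root subsystems]
{Real simple modules and root subsystems for bosonic extensions of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K_\Phi$ be the Grothendieck ring of the Hernandez--Leclerc category of a simply-laced
root system $\Phi$. It is the classical limit of the bosonic extension, hence a Poisson ring.
For \emph{every} root subsystem $\Psi\subset\Phi$, such as $A_8\subset E_8$, we construct a
surjective ring homomorphism $\K_\Phi\to\K_\Psi$, and we prove that it sends the class of each
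real simple module to zero or, up to sign, to the class of a real simple module.
The case $\Psi=\emptyset$ is an analogue, for all real simple modules, of Kostant's theorem
that irreducible characters take only the values $0,\pm1$ at a Coxeter element.
The proof rests on a description of real simple modules by the Poisson bracket alone:
up to scalars, their classes are exactly the elements $f$ for which the derivation
$\{\log f,\,\cdot\,\}$ is diagonalizable with integer eigenvalues.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a semisimple Lie algebra with simply-laced root system $\Phi$, and let $\cat_\Phi$
be the \emph{Hernandez--Leclerc category} of finite-dimensional modules over its quantum loop
algebra (\cite{HL10}). A simple module $M$ is \emph{real} if $M\otimes M$ is simple.
Since Leclerc found that non-real modules exist (\cite{Lec03}), it has been a basic problem to
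understand the real ones. Hernandez and Leclerc conjectured that their classes are exactly the
cluster monomials of the Grothendieck ring $\K_\Phi$.

The ring $\K_\Phi$ is quantized by the \emph{bosonic extension} $\hA$ (\cite{HL15}), which carries
a braid group action. Oh and Park \cite{OP24} developed a PBW theory for $\hA$ and asked for
global bases, cluster structures and monoidal categorifications of the subalgebras attached to
positive braids. These have since been constructed (see \cite{KKOPa,KKOPb,KKOPc,Bi26}).
In particular, cluster monomials are classes of real simple modules. The converse is known in
special situations, such as the acyclic one treated by Sakamoto \cite{Sak26}; see also \cite{LP26}.

In this paper we study all real simple modules, without assuming that they are cluster monomials,
and we relate the real simple modules of different root systems.
The ring $\K_\Phi$ is graded by the root lattice. It is a polynomial ring in the classes of the
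fundamental modules, and the degree $\wt$ of each of these classes is a root. Our main result is
the following.

\begin{mainthm}\label{Thm: A}
Let $\Psi\subset\Phi$ be any root subsystem. There is a surjective ring homomorphism
$$\rho_\Psi\colon\K_\Phi\longrightarrow\K_\Psi$$
which commutes with duality, and whose kernel is generated by the classes of the fundamental
modules $V$ with $\wt[V]\notin\Psi$. For every real simple module $M\in\cat_\Phi$, either
$\rho_\Psi[M]=0$, or
$$\rho_\Psi[M]=\pm[N]\qquad\text{for a real simple module $N\in\cat_\Psi$.}$$
\end{mainthm}

We call $\rho_\Psi$ the \emph{transfer}. The subsystem need not be of Levi type; the theorem applies
to $A_8\subset E_8$, $D_8\subset E_8$ and $A_1^4\subset D_4$, for example. Minus signs do occur
(Example~\ref{Ex: sl3}), so in general the transfer does not come from an exact functor.

The case $\Psi=\emptyset$ concerns ordinary characters. Let $G$ be the simply connected group of $\g$.
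The characters of the fundamental modules freely generate the character ring of $G$, so they all
vanish on a unique semisimple conjugacy class. Let $c$ be an element of this class.
For $G=SL_n$ it has characteristic polynomial $z^n+(-1)^n$, so it is a lift of a Coxeter element.

\begin{mainthm}\label{Thm: B}
The character of every real simple module in $\cat_\Phi$ takes the value $0$, $1$ or $-1$ at $c$.
\end{mainthm}

This fails for non-real modules (Example~\ref{Ex: imaginary}). The classical model for
Theorem~\ref{Thm: B} is Kostant's theorem on irreducible $G$-modules (\cite{Kos76}).
The closest classical analogue of Theorem~\ref{Thm: A} known to us is the factorization of Schur
functions at roots of unity, due to Littlewood and Prasad (see \cite{Pra16}).

Let us describe the proofs. The commutator of $\hA$ induces a Poisson bracket on $\K_\Phi$.
The quotient by the kernel in Theorem~\ref{Thm: A} inherits a Poisson bracket, and we use the braid
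group action to identify it with $\K_\Psi$. This identification says nothing about modules.
The link to modules is the next theorem.

\begin{mainthm}\label{Thm: C}
For $0\ne f\in\C\otimes\K_\Phi$, the following are equivalent.
\bnum
\item $f$ is a scalar multiple of the class of a real simple module.
\item The derivation $f^{-1}\{f,\,\cdot\,\}$ of $(\C\otimes\K_\Phi)[f^{-1}]$ is diagonalizable
with integer eigenvalues.
\ee
\end{mainthm}

The implication (i)$\Rightarrow$(ii) follows quickly from a theorem of Kashiwara--Kim--Oh--Park.
For the converse we show that a simple module is determined by its largest $\ell$-weight, for
\emph{any} total order on the group of $\ell$-weights (Proposition~\ref{Prop: extremal}).
This is a counterpart of the valuative independence of theta functions, proved by
Cheung--Magee--Mandel--Muller \cite{CMMM}; compare also \cite{Fei23}.
Theorem~\ref{Thm: C} gives Theorem~\ref{Thm: A} up to an integer factor.
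We show that the factor is $\pm1$ by pulling back a $\Kt$-class along the $\mathbb{G}_m$-action
generated by $\log[M]$. The class is a version of the one introduced by Fock--Goncharov \cite{FG09}.
The Poisson bracket on the quotient is the usual one on a fixed point locus (see \cite{Xu03}).

We do not prove the conjecture of Hernandez and Leclerc. In particular, we do not show that the
transfer of a cluster monomial is zero or a cluster monomial up to sign. We treat only untwisted
simply-laced types.

Section~\ref{Sec: prelim} collects the results that we quote. Section~\ref{Sec: Poisson} studies the
Poisson ring $\K_\Phi$, and Section~\ref{Sec: extremal} treats extremal $\ell$-weights.
Theorem~\ref{Thm: C} is proved in Section~\ref{Sec: real}. The transfer is constructed in
Section~\ref{Sec: transfer}, and Theorems~\ref{Thm: A} and~\ref{Thm: B} are proved in
Section~\ref{Sec: sign}.

\subsection*{Convention}
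\begin{enumerate}[{\rm (1)}]
\item Roots have square length $2$. We write $\mathsf{Q}$ for the root lattice and $\alpha_i$ $(i\in I)$
for the simple roots.
\item The results that we quote are stated in the literature for irreducible $\Phi$. They extend to
reducible $\Phi$ by taking tensor products. We set $\K_\emptyset=\Z$.
\item Two simple modules \emph{commute} if their tensor product is simple.
\item A \emph{total order} on an abelian group is always compatible with the group law.
\item For an abelian group $A$, we set $A_\Q=\Q\otimes A$ and $A_\C=\C\otimes A$.
\end{enumerate}

\section{Preliminaries}\label{Sec: prelim}

\subsection{Hernandez--Leclerc categories}

Let $U=U_v(L\g)$ be the quantum loop algebra over the algebraic closure $\mathbf{k}$ of $\C(v)$, with
Drinfeld generators $x^\pm_{i,r}$, $h_{i,s}$, $k_i^{\pm1}$. The $h_{i,s}$ and $k_i^{\pm1}$ generate a
commutative subalgebra $U^0$, and
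\begin{equation}\label{Eq: Drinfeld}
k_jx^\pm_{i,r}k_j^{-1}=v^{\pm(\alpha_i,\alpha_j)}x^\pm_{i,r},\qquad
[h_{j,s},x^\pm_{i,r}]\in\mathbf{k}\,x^\pm_{i,r+s},\qquad
[x^+_{i,r},x^-_{j,s}]\in U^0 .
\end{equation}
A finite-dimensional module $V$ is the direct sum of its generalized eigenspaces $V_m$ for $U^0$.
Those $m$ with $V_m\neq0$ are its \emph{$\ell$-weights}.

Fix $\xi\colon I\to\{0,1\}$ taking different values on adjacent vertices. Let $\Y$ be the free abelian
group on the symbols $Y_{i,p}$ with $p\equiv\xi_i\bmod 2$, viewed as a group of $\ell$-weights as in
\cite{FR99,HL10}. The category $\cat_\Phi$ consists of the finite-dimensional modules whose composition
factors have highest $\ell$-weights in $\Y$. We write $\K=\K_\Phi$ for its Grothendieck ring and
$\chi(V)=\sum_m(\dim V_m)\,m\in\Z[\Y]$. Set
$$A_{i,p}=Y_{i,p-1}Y_{i,p+1}\prod_{(\alpha_i,\alpha_j)=-1}Y_{j,p}^{-1}
\qquad(p\not\equiv\xi_i\bmod 2).$$
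By \cite{FM01,HL10}, every $\ell$-weight of the simple module $L(m)$ with highest $\ell$-weight $m$ is
$m$ times a product of elements $A_{i,p}^{-1}$.

\begin{theorem}[{\cite[\S\S3--4]{KKOP20}}]\label{Thm: d}
Let $M$ be a real simple module. To each simple module $N$ is attached an integer
$\mathfrak{d}(M,N)\ge0$, which vanishes if and only if $M$ and $N$ commute.
If $\mathfrak{d}(M,N)>0$, then $\mathfrak{d}(M,S)<\mathfrak{d}(M,N)$ for every composition factor $S$
of $M\otimes N$.
\end{theorem}

\subsection{Bosonic extensions}

The bosonic extension $\hA$ is the $\mathsf{Q}$-graded $\Q(q^{1/2})$-algebra with generators
$f_{i,p}$ $(i\in I,\ p\in\Z)$ of degree $\wt f_{i,p}=(-1)^{p+1}\alpha_i$. Its defining relations are the
quantum Serre relations among the $f_{i,p}$ for each fixed $p$, and
\begin{equation}\label{Eq: boson}
f_{i,m}f_{j,p}-q^{-(\wt f_{i,m},\,\wt f_{j,p})}f_{j,p}f_{i,m}
=\delta_{i,j}\,\delta_{m+1,p}\,(1-q^2)\qquad(m<p).
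\end{equation}
Let $\D$ be the automorphism $f_{i,p}\mapsto f_{i,p+1}$, and let $\T_i$ be the braid symmetries,
normalized as in \cite[\S4]{OP24}. They commute with $\D$ and act on degrees by the simple reflections.
For a reduced word $\mathbf{i}=(i_1,\dots,i_\ell)$ of the longest element $w_\circ$, the
\emph{PBW root vectors} are
$$F^{\mathbf{i}}_{k,p}=\T_{i_1}\cdots\T_{i_{k-1}}(f_{i_k,p}).$$
The degree of $F^{\mathbf i}_{k,p}$ is $(-1)^{p+1}\beta_k$, where
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$.
Let $w=s_{i_1}\cdots s_{i_t}$ and $\mathbf{i}'=(i_{t+1},\dots,i_\ell,i_1^*,\dots,i_t^*)$, where
$\alpha_{i^*}=-w_\circ\alpha_i$. By \cite[\S5.1]{OP24},
\begin{equation}\label{Eq: rotate}
\T_w(F^{\mathbf{i}'}_{k,p})=
\begin{cases}
F^{\mathbf{i}}_{k+t,\,p}&\text{if }k+t\le\ell,\\
F^{\mathbf{i}}_{k+t-\ell,\,p+1}&\text{if }k+t>\ell.
\end{cases}
\end{equation}

Set $\bbA=\Z[q^{\pm1/2}]$. We identify $\hA$ with the quantum Grothendieck ring of $\cat_\Phi$, with
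scalars extended to $\Q(q^{1/2})$, by means of the Dynkin quiver defined by $\xi$.

\begin{theorem}[{\cite{Nak04,VV03,HL15,KKOPa,KKOPb}}]\label{Thm: quantum}
There is a graded $\bbA$-form $\hA_\bbA$ of $\hA$, stable under $\D^{\pm1}$ and the $\T_i^{\pm1}$, with
the following properties.
\bnum
\item It has a homogeneous basis $\{[L]_q\}$ indexed by the simple modules in $\cat_\Phi$, with
structure constants in $\Z_{\ge0}[q^{\pm1/2}]$. This basis is fixed by an anti-automorphism which
inverts $q^{1/2}$.
\item Setting $q^{1/2}=1$ gives the ring $\K$. It takes $[L]_q$ to $[L]$ and $\D$ to a duality.
\item For fixed $\mathbf{i}$ and $p$, the ordered monomials in the $F^{\mathbf{i}}_{k,p}$ form a basis of a
subalgebra which does not depend on $\mathbf{i}$. This subalgebra is the integral quantum unipotent
coordinate ring of $\g$. Up to powers of $q^{1/2}$, the $F^{\mathbf{i}}_{k,p}$ are its dual PBW root
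vectors, and the $[L]_q$ contained in it form its dual canonical basis.
\item For fixed $\mathbf{i}$, the ordered monomials in all the $F^{\mathbf{i}}_{k,p}$ form a basis of
$\hA_\bbA$. If $\mathbf{i}$ is adapted to the quiver, the $F^{\mathbf{i}}_{k,p}$ are the classes of the
fundamental modules.
\ee
\end{theorem}

We keep the same letters for the images in $\K$. Thus, for each $\mathbf{i}$, the ring $\K$ is the
polynomial ring over $\Z$ in the $F^{\mathbf{i}}_{k,p}$. For an interval $[a,b]$, let $\K_{[a,b]}$ be the
subring generated by those with $a\le p\le b$. We call $\K_{[p]}=\K_{[p,p]}$ a \emph{layer}.
The constant term $h(0)$ of $h\in\K$ does not depend on $\mathbf{i}$, because the $F^{\mathbf{i}}_{k,p}$
generate the same ideal as the homogeneous elements of non-zero degree.

\subsection{Cluster structures}

A \emph{window} is a subring $R=\K_{[-2n,\,2n-1]}$ with $n\ge1$. It is the Grothendieck ring of a
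monoidal Serre subcategory, which is a spectral shift of one of the categories $\cat_l$ of \cite{HL10}.
The highest $\ell$-weights of its simple modules are the monomials in the $Y_{i,p}$ with
$\zeta_i'\le p\le\zeta_i$, for certain integers $\zeta'_i,\zeta_i$ with $|\zeta_i-\zeta_j|=1$ for
adjacent $i,j$. Let $\Y_R\subset\Y$ be the subgroup generated by these $Y_{i,p}$.

\begin{theorem}[{\cite{HL16,KKOP24}}]\label{Thm: cluster}
A window $R$ is a cluster algebra, with frozen variables not inverted. Its initial cluster consists of
the classes $x_{i,p}=[L(Y_{i,p}Y_{i,p+2}\cdots Y_{i,\zeta_i})]$ for $\zeta'_i\le p\le\zeta_i$.
\bnum
\item These modules commute with each other, and the frozen ones commute with every simple module whose
class lies in $R$.
\item Under the substitution $x_{i,p}=Y_{i,p}Y_{i,p+2}\cdots Y_{i,\zeta_i}$, the Laurent expansion of
$[V]\in R$ is the sum of those terms of $\chi(V)$ which involve no $Y_{i,p}^{\pm1}$ with $p>\zeta_i$.
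\ee
\end{theorem}

We renumber the initial cluster as $x_1,\dots,x_r$. We write $x^m$ $(m\in\Z^r)$ for the Laurent monomials,
which we identify with the elements of $\Y_R$. For mutable $k$, let $b_k\in\Z^r\setminus\{0\}$ be the
$k$-th column of the exchange matrix. Cluster variables are irreducible by \cite{GLS13}, so the mutable
$x_k$ are pairwise non-associate primes of the polynomial ring $R$.

\section{Poisson structures}\label{Sec: Poisson}

In this section we give a presentation of $\K_\Q$ as a Poisson algebra, and we show that windows are
generically symplectic.

By Theorem~\ref{Thm: quantum}~(i), commutators in $\hA_\bbA$ are divisible by $q^{1/2}-q^{-1/2}$.
Dividing and setting $q^{1/2}=1$ defines a graded Poisson bracket $\{\ ,\ \}$ on $\K$, preserved by $\D$
and the $\T_i$. For homogeneous elements of a $\mathsf{Q}$-graded Poisson $\Q$-algebra, set
$$[x,y]=\tfrac12\bigl(\{x,y\}+(\wt x,\wt y)\,xy\bigr).$$
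In $\K_\Q$ this is the limit of $(xy-q^{-(\wt x,\wt y)}yx)/(q^2-1)$. Hence the relations of $\hA$ give
\begin{equation}\label{Eq: Poisson rel}
\begin{aligned}
&[f_{i,p},f_{j,p}]=0&&\text{if }(\alpha_i,\alpha_j)=0,\\
&[f_{i,p},[f_{i,p},f_{j,p}]]=0&&\text{if }(\alpha_i,\alpha_j)=-1,\\
&[f_{i,m},f_{j,p}]=-\delta_{i,j}\,\delta_{m+1,p}&&\text{if }m<p.
\end{aligned}
\end{equation}

\begin{lemma}\label{Lem: layer}
Let $\m$ be the augmentation ideal of a layer $\K_{[p]}$.
\bnum
\item $\K_{[p]}$ is closed under $[\ ,\ ]$, and it is the smallest subring with this property containing
the $f_{i,p}$.
\item The operation $[\ ,\ ]$ makes $\m/\m^2$ a Lie ring. It has a $\Z$-basis
$\{e_\alpha\}_{\alpha\in\Phi^+}$ such that $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$ whenever
$\alpha+\beta$ is a root.
\ee
\end{lemma}

\begin{proof}
The structure constants of the dual canonical basis lie in $\Z[q^{\pm1}]$. In the bar-invariant
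normalization, the coefficients of $[L]_q[L']_q$ therefore lie in $q^{d/2}\Z[q^{\pm1}]$, where
$d=(\wt[L],\wt[L'])$. A term $q^{n/2}[S]_q$ of this product contributes $n[S]$ to $\{[L],[L']\}$, and
$n+d$ is even. So $\K_{[p]}$ is closed under $[\ ,\ ]$.
By the formula for minimal pairs (\cite[\S4]{BKM14}), a PBW root vector attached to a non-simple root
is $\pm[F,F']$, where $F$ and $F'$ are PBW root vectors of smaller height. This proves (i).

Modulo $\m^2$, the operation $[\ ,\ ]$ is half the Poisson bracket. So $\m/\m^2$ is a Lie ring. It is free
of rank $|\Phi^+|$ over $\Z$, and it is generated by the $f_{i,p}$, which satisfy the Serre relations.
By Serre's theorem it is the Lie subring generated by the Chevalley generators in a maximal nilpotent
subalgebra $\n\subset\g$. This gives (ii).
\end{proof}

\begin{proposition}\label{Prop: presentation}
The graded Poisson algebra $\K_\Q$ is presented by the generators $f_{i,p}$ and the
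relations~\eqref{Eq: Poisson rel}.
\end{proposition}

\begin{proof}
Let $P$ be the Poisson algebra with this presentation, and let $P_p$ be the Poisson subalgebra generated
by the $f_{i,p}$ $(i\in I)$. The augmentation ideal of $P_p$, modulo its square, is a quotient of $\n$ by
Serre's theorem. So the graded dimension of $P_p$ is at most that of the symmetric algebra of $\n$.
The map $P_p\to(\K_{[p]})_\Q$ is surjective by Lemma~\ref{Lem: layer}, hence bijective.
Since $\K$ is the tensor product of its layers, it remains to show that the $P_p$ generate $P$ as a
commutative algebra.

Let $f=f_{i,m}$ and $p\ne m$. For homogeneous $x\in P_p$, put $a_x=\epsilon\,(\wt f,\wt x)$, where
$\epsilon$ is the sign of $m-p$, and put $\partial x=\{f,x\}-a_xfx$. We claim that $\partial x\in P_p$.
For generators this is~\eqref{Eq: Poisson rel}. In general it follows by induction from
\begin{align*}
\partial(xy)&=(\partial x)\,y+x\,\partial y,\\
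\partial\{x,y\}&=\{\partial x,y\}+\{x,\partial y\}+a_x\,x\,\partial y-a_y\,y\,\partial x .
\end{align*}
Thus the commutative subalgebra $P'$ generated by all the $P_p$ is stable under every
$\{f_{i,m},\,\cdot\,\}$. The elements $h\in P'$ with $\{h,P'\}\subset P'$ form a Poisson subalgebra of $P$
which contains the generators. Hence $P'=P$.
\end{proof}

If simple modules $L$ and $L'$ commute, then Theorem~\ref{Thm: quantum}~(i) and (ii) show that
$[L]_q[L']_q=q^{n/2}[L\otimes L']_q$ for some $n\in\Z$. Therefore
\begin{equation}\label{Eq: log commute}
\{[L],[L']\}=n\,[L][L'].
\end{equation}
In particular, the initial cluster of a window satisfies $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ for a
skew-symmetric integer matrix $\lambda$.

\begin{lemma}\label{Lem: symplectic}
Let $R$ be a window.
\bnum
\item The matrix $\lambda$ is invertible over $\Q$.
\item If $x_j$ is frozen, then $x_j(0)\ne0$.
\item If $k$ is mutable, the $k$-th column of $\lambda^{-1}$ is a rational multiple of $b_k$.
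\ee
\end{lemma}

\begin{proof}
Fix $\mathbf{i}$. For degree reasons, $\{F_{k,m},F_{k',p}\}(0)=0$ unless $k=k'$.
Applying $\T_{i_1}\cdots\T_{i_{k-1}}$ to~\eqref{Eq: Poisson rel}, we obtain
$\{F_{k,m},F_{k,p}\}(0)=-2\delta_{m+1,p}$ for $m<p$. A window has an even number of layers, so the matrix
of brackets of the PBW coordinates of $R$ is invertible at the origin. This implies (i), because the $x_i$
form a transcendence basis of the fraction field of $R$.

If $x_j$ is frozen, then $\{x_j,R\}\subset x_jR$ by Theorem~\ref{Thm: cluster} and~\eqref{Eq: log commute}.
So every partial derivative of $x_j$ is divisible by $x_j$ in the local ring of $R_\Q$ at the origin.
Comparing orders of vanishing gives (ii).

For (iii), let $y=x^{b_k}$ and $j\ne k$, and write $\{x_j,y\}=b\,x_jy$. The mutated variable $x_k'$ is
$1+y$ times a Laurent monomial, so
$$\{x_j,x_k'\}=x_jx'_k\Bigl(a+\frac{b\,y}{1+y}\Bigr)\qquad\text{for some }a\in\Z .$$
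This element of $R$ is a Laurent polynomial in the mutated cluster, in which $y$ is a non-constant Laurent
monomial. Hence $b=0$. So $\lambda b_k$ is a multiple of the $k$-th unit vector, and it is non-zero by (i).
\end{proof}

\section{Extremal $\ell$-weights}\label{Sec: extremal}

A simple module is determined by its highest $\ell$-weight. We now show that the same holds for an
arbitrary total order, which need not be compatible with the dominance order.

\begin{proposition}\label{Prop: extremal}
Let $<$ be a total order on $\Y$. Then non-isomorphic simple modules in $\cat_\Phi$ have different largest
$\ell$-weights.
\end{proposition}

\begin{proof}
Suppose that $L\not\simeq L'$ have the same largest $\ell$-weight $m$. Set $V=L\oplus L'$, and let
$E\supset E^0$ be the images of $U\supset U^0$ in $\End(V)$.

Grade $\End(V)$ by $\Y$, so that an operator of degree $d$ maps each $V_{m'}$ to $V_{m'd}$.
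The homogeneous components are the joint generalized eigenspaces of the commuting operators
$\operatorname{ad}h_{j,s}$ and $\operatorname{Ad}k_j$. Let $X^\pm\subset E$ be the span of the images of the
$x^\pm_{i,r}$. By~\eqref{Eq: Drinfeld}, it is stable under these operators. So $X^\pm$ is a graded
subspace. Moreover $[X^+,X^-]\subset E^0$.

Let $E_n$ be the span of the elements $u^-u^+h$, where $h\in E^0$ and $u^\pm$ is a product of homogeneous
elements of $X^\pm$, with at most $n$ factors in $u^-$ and $u^+$ together. Each $E_n$ is a graded subspace.
By~\eqref{Eq: Drinfeld}, their union is $E$, and
\begin{equation}\label{Eq: reorder}
(u^-u^+-u^+u^-)\,h\in E_{n-1}.
\end{equation}

We claim that each element of $E_n$ of degree $1$ acts on $V_m$ as an element of $E^0$.
We use induction on $n$, the case $n=0$ being clear. Take a non-zero element $u^-u^+h$ of degree $1$ with
$n\ge1$ factors, and let $d$ be the degree of $u^+$. A non-empty product $u^\pm$ changes the weight, so
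$d\ne1$. If $d>1$, then $u^+hV_m\subset V_{md}=0$. If $d<1$, then $u^-hV_m\subset V_{md^{-1}}=0$.
In the latter case $u^-u^+h$ acts on $V_m$ as the element~\eqref{Eq: reorder}, to which the induction
hypothesis applies. This proves the claim.

By the density theorem, the projection of $V$ onto $L$ lies in $E$. It has degree $1$, and it has both
eigenvalues $0$ and $1$ on $V_m=L_m\oplus L'_m$. But an element of $E^0$ has only one eigenvalue on $V_m$.
This is a contradiction.
\end{proof}

For an element $h$ of a window, let $\operatorname{supp}h\subset\Z^r$ be the set of exponents in its Laurent
expansion in the initial cluster. If $h=\sum_Lc_L[L]$, we call the $L$ with $c_L\ne0$ the
\emph{constituents} of $h$.

\begin{corollary}\label{Cor: independent}
Let $R$ be a window and let $<$ be a total order on $\Z^r$. The elements $\max\operatorname{supp}[L]$, for
simple $L$ with $[L]\in R$, are distinct. Consequently, for $0\ne h\in R_\C$,
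$$\max\operatorname{supp}h=\max\,\{\max\operatorname{supp}[L]\mid L\text{ is a constituent of }h\}.$$
\end{corollary}

\begin{proof}
Define a homomorphism $\theta\colon\Y\to\Z$ as follows. Set $\theta(Y_{i,p})=0$ for $p\le\zeta_i$, and
determine the other values recursively in $p$ by requiring $\theta(A_{i,p})=1$ for $p>\zeta_i$.
For $p<\zeta_i$ we have $\theta(A_{i,p})=0$, since $A_{i,p}$ then involves no $Y_{j,p'}$ with $p'>\zeta_j$.

Let $[L]\in R$. Every $\ell$-weight $m$ of $L$ is the highest one times a product of elements
$A_{i,p}^{-1}$. Hence $\theta(m)\le0$, with equality if and only if $m$ involves no $Y_{i,p}^{\pm1}$ with
$p>\zeta_i$. By Theorem~\ref{Thm: cluster}~(ii), $\operatorname{supp}[L]$ is therefore the set of
$\ell$-weights of $L$ on which $\theta$ is maximal.
Extend $<$ from $\Y_R$ to $\ker\theta$, and order $\Y$ by comparing the values of $\theta$ first.
Then $\max\operatorname{supp}[L]$ is the largest $\ell$-weight of $L$, and
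Proposition~\ref{Prop: extremal} applies.
\end{proof}

\section{A characterization of real simple modules}\label{Sec: real}

In this section we prove Theorem~\ref{Thm: C}.

\begin{definition}
For $0\ne f\in\K_\C$, let $\eta_f=f^{-1}\{f,\,\cdot\,\}$. We say that $f$ is \emph{toric} if
$\K_\C[f^{-1}]$ is spanned by eigenvectors of $\eta_f$ with integer eigenvalues.
\end{definition}

The operator $\eta_f$ is a derivation for both the product and the bracket. So, if $f$ is toric, its
eigenspaces make $\K_\C[f^{-1}]$ a $\Z$-graded Poisson algebra. We call this the \emph{$f$-grading}.
If $R$ is a window with $f\in R_\C$, then $R_\C[f^{-1}]$ is stable under $\eta_f$, so it is a graded
subalgebra.

\begin{proposition}\label{Prop: real toric}
Let $M$ be a real simple module, let $f=[M]$, and let $R$ be a window containing $f$.
Then $R[f^{-1}]$ is spanned over $\Z$ by the elements $f^{-n}[S]$, where $n\ge0$, $[S]\in R$, and $S$ is a
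simple module commuting with $M$. In particular, $f$ is toric, and the $f$-grading is defined over $\Z$.
\end{proposition}

\begin{proof}
For a simple module $N$ with $[N]\in R$, we have $[N]=f^{-1}\sum_S[S]$, where $S$ runs over the composition
factors of $M\otimes N$. So the first assertion follows from Theorem~\ref{Thm: d} by induction on
$\mathfrak{d}(M,N)$. By~\eqref{Eq: log commute}, the elements $f^{-n}[S]$ are eigenvectors of $\eta_f$ with
integer eigenvalues.
\end{proof}

\begin{theorem}\label{Thm: toric real}
Every toric element is a scalar multiple of the class of a real simple module.
\end{theorem}

\begin{proof}
Let $f$ be toric and choose a window $R$ with $f\in R_\C$. For $0\ne h\in R_\C$, let $\deg^+h$ and $\deg^-h$
be the largest and the smallest degrees occurring in $h$ for the $f$-grading.

\smallskip\noindent
\emph{Step 1.} Let $a_i=\deg^+x_i$, and let $z_i$ be the component of $x_i$ of degree $a_i$.
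Taking components of degree $a_i+a_j$ in $\{x_i,x_j\}=\lambda_{ij}x_ix_j$, we obtain
$\{z_i,z_j\}=\lambda_{ij}z_iz_j$. Hence, viewing $m\in\Z^r$ as a row vector,
\begin{equation}\label{Eq: z}
\{z^m,z_j\}=(m\lambda)_j\,z^mz_j .
\end{equation}
Since $\lambda$ is invertible, the Laurent monomials $z^m$ are joint eigenvectors of the operators
$z_j^{-1}\{\,\cdot\,,z_j\}$ with distinct eigenvalues. So they are linearly independent.

Let $h=\sum_mc_mx^m\in R_\C$ be non-zero, and let $d$ be the maximum of $a\cdot m$ over
$\operatorname{supp}h$. The ring $R_\C[f^{-1}]$ is a graded domain, so top components are multiplicative.
Clearing denominators, we see that the top component of $h$ is $\sum_{a\cdot m=d}c_mz^m$, which is non-zero
by the above. Thus
\begin{equation}\label{Eq: deg}
\deg^+h=\max\{a\cdot m\mid m\in\operatorname{supp}h\}.
\end{equation}
In the same way, $\deg^-h$ is the minimum of a linear function over $\operatorname{supp}h$.

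\smallskip\noindent
\emph{Step 2.} Since $\eta_f(f)=0$, the element $f$ is homogeneous of degree $0$. If $f=\sum_mc_mx^m$, then
Step~1 gives $f=\sum_{a\cdot m=0}c_mz^m$. Moreover $\{f,z_j\}=a_jfz_j$. By~\eqref{Eq: z}, every $m$
occurring in this sum satisfies $m\lambda=a$. So the function $m\mapsto a\cdot m$ attains its maximum $0$ on
$\operatorname{supp}f$ at a single point $g$.

\smallskip\noindent
\emph{Step 3.} Let $L$ be a constituent of $f$. Apply Corollary~\ref{Cor: independent} to a total order
which compares the values of $a\cdot m$ first. By~\eqref{Eq: deg}, we get $\deg^+[L]\le\deg^+f=0$.
Similarly $\deg^-[L]\ge\deg^-f=0$. Hence $\deg^+[L]=0$.

Let $m\in\operatorname{supp}[L]$ satisfy $a\cdot m=0$. If $m\ne g$, we can choose an order as above with
$m>g$. Then $\max\operatorname{supp}[L]>g=\max\operatorname{supp}f$, contrary to
Corollary~\ref{Cor: independent}. So $\max\operatorname{supp}[L]=g$ for every such order and every
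constituent $L$. By Corollary~\ref{Cor: independent} again, $f$ has only one constituent $L$.

\smallskip\noindent
\emph{Step 4.} The element $f^2$ is toric too, since $\eta_{f^2}=2\eta_f$. By Step~3, $[L]^2$ is a multiple
of a single simple class. The highest weight space of $L\otimes L$ has dimension one, so $L\otimes L$ is
simple.
\end{proof}

Proposition~\ref{Prop: real toric} and Theorem~\ref{Thm: toric real} together prove Theorem~\ref{Thm: C}.

\section{Transfer to root subsystems}\label{Sec: transfer}

Let $\Psi\subset\Phi$ be a root subsystem. Set $\Psi^+=\Psi\cap\Phi^+$, let $\Pi$ be the corresponding set of
simple roots, and let $\mathsf{Q}'=\Z\Psi$. The vectors of square length $2$ in a simply-laced root lattice
are its roots, so $\Phi\cap\mathsf{Q}'=\Psi$.

Let $\fa\subset\K$ be the ideal generated by the homogeneous elements whose degree is not in $\mathsf{Q}'$.
For each $\mathbf{i}$, it is generated by the $F^{\mathbf{i}}_{k,p}$ with $\beta_k\notin\Psi$.
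We write $h\mapsto\bar h$ for the map $\K\to\bK=\K/\fa$. The ring $\bK$ is the tensor product of the images
$\bK_{[p]}$ of the layers, and $\bK_{[p]}$ is the polynomial ring in the $\bar F^{\mathbf{i}}_{k,p}$ with
$\beta_k\in\Psi^+$. The automorphism $\D$ descends to $\bK$.

Let $\K'\subset\K$ be the sum of the components with degree in $\mathsf{Q}'$. It is a Poisson subring which
maps onto $\bK$. The kernel $\K'\cap\fa$ is spanned by the products $xy\in\K'$ of homogeneous elements with
$\wt x\notin\mathsf{Q}'$. By the Leibniz rule it is a Poisson ideal of $\K'$. Thus $\bK$ is a
$\mathsf{Q}'$-graded Poisson ring.

Let $W_\Psi$ be the set of elements $w$ of the Weyl group of $\Phi$ with $w^{-1}\Psi^+\subset\Phi^+$.

\begin{lemma}\label{Lem: chambers}
For any $\beta,\beta'\in\Pi$, there is $w\in W_\Psi$ such that $w^{-1}\beta$ and $w^{-1}\beta'$ are simple
roots of $\Phi$.
\end{lemma}

\begin{proof}
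Choose a generic point at which $\beta$ and $\beta'$ vanish and the other elements of $\Pi$ are positive.
The roots of $\Phi$ vanishing there are those in the linear span of $\beta$ and $\beta'$. They form a
simply-laced root system of rank at most two. If $\beta\ne\beta'$, then $(\beta,\beta')\in\{0,-1\}$. So in
all cases $\{\beta,\beta'\}$ is a base of this system.
Move the point slightly, so that $\beta$ and $\beta'$ become positive. We reach a Weyl chamber of $\Phi$ on
which $\Psi^+$ is positive and which has $\beta$ and $\beta'$ among its simple roots.
\end{proof}

\begin{proposition}\label{Prop: transfer}
There is an isomorphism of graded Poisson rings $\K_\Psi\xrightarrow{\ \sim\ }\bK$ which commutes with $\D$
and maps $(\K_\Psi)_{[p]}$ onto $\bK_{[p]}$ for every $p$.
\end{proposition}

\begin{proof}
For $\beta\in\Pi$, the component of $\bK_{[0]}$ of degree $-\beta$ is free of rank one over $\Z$.
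Choose a generator $g_{\beta,0}$ and set $g_{\beta,p}=\D^p(g_{\beta,0})$.

Suppose that $\beta=w\alpha_i$ with $w\in W_\Psi$. Then $\T_w(f_{i,p})$ is a PBW root vector for a reduced
word of $w_\circ$ which begins with a reduced word of $w$ followed by $i$. Its image therefore generates the
component of $\bK_{[p]}$ of degree $(-1)^{p+1}\beta$. As $\T_w$ commutes with $\D$, we obtain
$$\overline{\T_w(f_{i,p})}=\pm g_{\beta,p},\qquad\text{with a sign independent of $p$.}$$
Each of the relations~\eqref{Eq: Poisson rel} involves at most two simple roots, and is unaffected by such
signs. Given $\beta,\beta'\in\Pi$, take $w$ from Lemma~\ref{Lem: chambers}, apply $\T_w$
to~\eqref{Eq: Poisson rel}, and pass from $\K'$ to $\bK$. This shows that the $g_{\beta,p}$ satisfy the
relations~\eqref{Eq: Poisson rel} for $\Psi$. By Proposition~\ref{Prop: presentation}, there is a graded
Poisson homomorphism
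$$\phi\colon(\K_\Psi)_\Q\to\bK_\Q,\qquad f_{\beta,p}\mapsto g_{\beta,p}.$$
It commutes with $\D$.

By Lemma~\ref{Lem: layer}~(i), $\bK_{[p]}$ is closed under $[\ ,\ ]$. Its augmentation ideal, modulo its
square, is the Lie subring of $\m/\m^2$ spanned by the $e_\alpha$ with $\alpha\in\Psi^+$.
By Lemma~\ref{Lem: layer}~(ii), this Lie ring is generated by the $e_\beta$ with $\beta\in\Pi$.
So $\bK_{[p]}$ is the smallest subring which contains the $g_{\beta,p}$ and is closed under $[\ ,\ ]$.
By Lemma~\ref{Lem: layer}~(i) for $\Psi$, the map $\phi$ sends $(\K_\Psi)_{[p]}$ onto $\bK_{[p]}$.
These two rings are free of the same finite rank in each degree, so $\phi$ is bijective on each layer.
Taking the tensor product over $p$ completes the proof.
\end{proof}

\begin{definition}
The \emph{transfer} $\rho_\Psi\colon\K_\Phi\to\K_\Psi$ is the map $\K\to\bK$ followed by $\phi^{-1}$.
\end{definition}

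The transfer is surjective and commutes with $\D$. By Theorem~\ref{Thm: quantum}~(iv), its kernel is as stated
in Theorem~\ref{Thm: A}. A different choice of the signs of the $g_{\beta,0}$ changes the image of a
homogeneous element at most by a sign. From now on we identify $\bK$ with $\K_\Psi$.

\begin{proposition}\label{Prop: up to scalar}
Let $M\in\cat_\Phi$ be a real simple module with $\rho_\Psi[M]\ne0$. Then $\rho_\Psi[M]=n\,[N]$ for an
integer $n$ and a real simple module $N\in\cat_\Psi$.
\end{proposition}

\begin{proof}
The element $f=[M]$ is homogeneous and does not lie in $\fa$, so $f\in\K'$.
By Proposition~\ref{Prop: real toric}, the $\eta_f$-stable subspace $\K'_\C[f^{-1}]$ is spanned by
eigenvectors with integer eigenvalues. It maps onto $\bK_\C[\bar f^{-1}]$, and this map intertwines $\eta_f$
with $\eta_{\bar f}$. So $\bar f$ is toric, and Theorem~\ref{Thm: toric real} applies to $\Psi$.
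\end{proof}

\section{The sign of the transfer}\label{Sec: sign}

In this section we show that the integer $n$ in Proposition~\ref{Prop: up to scalar} is $\pm1$.

\subsection{Steinberg symbols}

All $\Kt$-groups, and the multiplicative groups in which tame symbols take values, are tensored with $\Q$.
We write $\langle x,y\rangle$ for the Steinberg symbol. A class is \emph{unramified} at a discrete valuation
if its tame symbol there is trivial. We use two standard results.

\begin{enumerate}[{\rm (a)}]
\item (\cite{Mil70}) Let $F$ be a field. A class in $\Kt(F(s))$ which is unramified at every non-zero prime of
$F[s]$ comes from $\Kt(F)$.
\item (\cite{Qui73,Blo86,GL87}) Let $O$ be a local ring of a smooth scheme over $\Z$, with fraction field $F$.
Then $\Kt(O)\to\Kt(F)$ is injective, and its image consists of the classes which are unramified at all
primes of height one of $O$.
\end{enumerate}

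Fix a window $R$, with fraction field $F$. Write $\lambda^{-1}=(\mu_{ij})$ and set
$$\kappa=\sum_{i<j}\mu_{ij}\,\langle x_i,x_j\rangle\in\Kt(F).$$
A prime ideal is \emph{good} if it contains no frozen variable.

\begin{lemma}\label{Lem: unramified}
The class $\kappa$ is unramified at every good prime of height one of $R$.
\end{lemma}

\begin{proof}
This is clear unless the prime is $(x_k)$ with $k$ mutable. In that case the other $x_j$ are units there.
By Lemma~\ref{Lem: symplectic}~(iii), the tame symbol is a rational power of the residue of $x^{b_k}$.
The exchange relation shows that this residue is $-1$, which is a torsion element.
\end{proof}

Let $M$ be a real simple module with $f=[M]\in R$. By Proposition~\ref{Prop: real toric}, there is an
automorphism $\sigma$ of $R[f^{-1}][s^{\pm1}]$ which fixes $s$ and multiplies the elements of degree $d$ for
the $f$-grading by $s^d$.

\begin{proposition}\label{Prop: moment}
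We have $\sigma(\kappa)-\kappa=\langle s,f\rangle$ in $\Kt(F(s))$.
\end{proposition}

\begin{proof}
The frozen variables are homogeneous for the $f$-grading, by Theorem~\ref{Thm: cluster}~(i). So $\sigma$
permutes the good primes of $R[f^{-1}][s^{\pm1}]$. By Lemma~\ref{Lem: unramified}, the class
$\delta=\sigma(\kappa)-\kappa$ is unramified at all good primes of height one of this ring.

In particular, $\delta$ is unramified at all non-zero primes of $F[s^{\pm1}]$. By (a), we can write
$\delta=\langle s,u\rangle+\delta_0$ with $u\in(F^\times)_\Q$ and $\delta_0\in\Kt(F)$.
At $s=1$ the element $\sigma(x_i)$ specializes to $x_i$, so both $\delta$ and $\langle s,u\rangle$ specialize
to zero. Hence $\delta_0=0$.

Apply the map $\langle x,y\rangle\mapsto\dlog x\wedge\dlog y$ to $\delta=\langle s,u\rangle$, contract with
$s\,\partial/\partial s$, and set $s=1$. This gives
$$\dlog u=\sum_{i,j}\mu_{ij}\,\frac{\eta_f(x_i)}{x_i}\,\dlog x_j
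=\sum_{i,j,k}\frac{x_k}{f}\frac{\partial f}{\partial x_k}\,\lambda_{ki}\,\mu_{ij}\,\dlog x_j=\dlog f .$$
Thus $u=tf$ with $t\in(\Q^\times)_\Q$.

Let $\pi$ be a prime number. The elements $f$ and $x_j$ belong to a $\Z$-basis of $R$, so they are not
divisible by $\pi$. Hence $(\pi)$ is a good prime of height one of $R[f^{-1}][s^{\pm1}]$. The tame symbol of
$\langle s,tf\rangle$ there is $s^{\pm\operatorname{ord}_\pi t}$, and it must be trivial.
So $\operatorname{ord}_\pi t=0$ for all $\pi$, that is, $t=1$ in $(\Q^\times)_\Q$.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm: A} and~\ref{Thm: B}}

Let $M$ be a real simple module and let $f=[M]$. Assume that $\bar f=\rho_\Psi(f)\ne0$.
Choose a window $R$ containing $f$, and write $\fa$ also for the prime ideal $\fa\cap R$.
By Proposition~\ref{Prop: transfer}, $\bar R=R/\fa$ is a window of $\K_\Psi$. Let $\bar F$ be its fraction
field.

\smallskip\noindent
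\emph{Step 1: restriction of the identity.}
Elements of $\fa$ vanish at the origin, so $\fa$ is good by Lemma~\ref{Lem: symplectic}~(ii).
By Lemma~\ref{Lem: unramified} and (b), the class $\kappa$ lies in $\Kt(R_\fa)$. Let $\bar\kappa\in\Kt(\bar F)$
be its reduction.

Since $f\in\K'$, the derivation $\eta_f$ preserves $\fa R_\Q[f^{-1}]$. So this ideal is homogeneous for the
$f$-grading, and $\sigma$ induces an automorphism of the local ring $O=R[s]_{\fa[s]}$.
The induced automorphism $\bar\sigma$ of the residue field $\bar F(s)$ is the one defined by the
$\bar f$-grading. By the injectivity in (b), the identity of Proposition~\ref{Prop: moment} holds in
$\Kt(O)$. Reducing it gives
\begin{equation}\label{Eq: restricted}
\bar\sigma(\bar\kappa)-\bar\kappa=\langle s,\bar f\rangle\qquad\text{in }\Kt(\bar F(s)).
\end{equation}

\smallskip\noindent
\emph{Step 2: the case $\Psi=\emptyset$.}
Here $\bar F=\Q$, $\bar\sigma$ is the identity, and $\bar f=f(0)$. So $\langle s,f(0)\rangle=0$.
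Taking the tame symbol at $s=0$ shows that the integer $f(0)$ is a root of unity. Hence
\begin{equation}\label{Eq: origin}
[M](0)\in\{0,1,-1\}\qquad\text{for every real simple module $M$.}
\end{equation}
Evaluation of characters at $c$ is a ring homomorphism $\K\to\C$ which kills the classes of all fundamental
modules. So it is the map $h\mapsto h(0)$. This proves Theorem~\ref{Thm: B}.

\smallskip\noindent
\emph{Step 3: the general case.}
By Proposition~\ref{Prop: up to scalar}, $\bar f=n[N]$ with $N$ real simple. As $\eta_{\bar f}=\eta_{[N]}$,
Proposition~\ref{Prop: real toric} shows that $\bar\sigma$ is an automorphism of the ring
$\bar R\bigl[[N]^{-1}\bigr][s^{\pm1}]$.

Let $\pi$ be a prime number. The frozen variables are classes of real simple modules, so they take the value
$\pm1$ at the origin by~\eqref{Eq: origin} and Lemma~\ref{Lem: symplectic}~(ii). Hence the prime $\fa+(\pi)$
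of $R$ is good. By Lemma~\ref{Lem: unramified} and (b), $\kappa$ lies in $\Kt(R_{\fa+(\pi)})$. Therefore
$\bar\kappa$ comes from $\Kt(\bar R_{(\pi)})$, and it is unramified at the prime $(\pi)$ of
$\bar R\bigl[[N]^{-1}\bigr][s^{\pm1}]$. So is $\bar\sigma(\bar\kappa)$, because $\bar\sigma$ preserves this
prime.

By~\eqref{Eq: restricted}, the class $\langle s,n[N]\rangle$ is unramified at $(\pi)$. Its tame symbol there is
$s^{\pm\operatorname{ord}_\pi n}$, so $\pi$ does not divide $n$. As $\pi$ is arbitrary, $n=\pm1$.
This proves Theorem~\ref{Thm: A}. \qed

\subsection{Consequences and examples}

\begin{corollary}\
\bnum
\item Let $M$ and $M'$ be commuting real simple modules with $\rho_\Psi[M]=\pm[N]$ and
$\rho_\Psi[M']=\pm[N']$. Then $N$ and $N'$ commute.
\item On the layer $\K_{[0]}$, the transfer sends each real element of the dual canonical basis of type $\Phi$
at $q=1$ to zero or, up to sign, to a real element of the dual canonical basis of type $\Psi$.
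\item If $n$ is a power of a prime $\pi$, then every real simple module in $\cat_{A_{n-1}}$ has dimension
congruent to $0$, $1$ or $-1$ modulo $\pi$.
\ee
\end{corollary}

\begin{proof}
(i) The module $M\otimes M'$ is real simple by \cite{Her10}. So $[N][N']$ is a simple class by
Theorem~\ref{Thm: A}.

(ii) The transfer preserves layers, so this follows from Theorem~\ref{Thm: quantum}~(iii).

(iii) The fundamental modules have dimensions $\binom ni$ with $0<i<n$, which are divisible by $\pi$.
Hence $\dim M\equiv[M](0)\bmod\pi$.
\end{proof}

\begin{example}\label{Ex: sl3}
Let $\Phi=A_2$, and set $a_k=[L(Y_{1,2k})]$ and $b_k=[L(Y_{2,2k+1})]$. The fundamental modules fall into three
orbits under duality, one for each pair of opposite roots. Let $\Psi=A_1$ correspond to the orbit
$\dots,a_0,b_1,a_3,b_4,\dots$. The transfer sends these classes to consecutive fundamental classes
$\dots,u_0,u_1,u_2,u_3,\dots$ of type $A_1$, for a suitable choice of sign, and it kills the others.
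For the Kirillov--Reshetikhin module $M=L(Y_{1,0}Y_{1,2}Y_{1,4})$ we have
$$[M]=a_0a_1a_2-a_0b_1-b_0a_2+1,\qquad\rho_\Psi[M]=-(u_0u_1-1).$$
Here $u_0u_1-1$ is the class of a three-dimensional Kirillov--Reshetikhin module of type $A_1$.
\end{example}

\begin{example}\label{Ex: imaginary}
Let $\Phi=A_3$. The Grothendieck ring of the subcategory $\cat_3$ of \cite{HL10} is the coordinate ring of the
Grassmannian $\mathrm{Gr}(4,8)$, with the Pl\"ucker coordinates $P_{k,k+1,k+2,k+3}$ $(1\le k\le5)$ set equal
to $1$. By \cite{CDFL20,ALS21},
$$P_{1256}P_{3478}-P_{1278}P_{3456}-P_{1234}P_{5678}$$
is the class of a simple module $L$. The fundamental classes vanish on the configuration of vectors with
$\det(v_1,v_2,v_3,v_4)=1$ and $v_{k+4}=-v_k$. There the displayed expression equals $0-1-1=-2$.
So Theorem~\ref{Thm: B} recovers the known fact that $L$ is not real. It also follows that the reality
hypothesis cannot be dropped from Theorems~\ref{Thm: A} and~\ref{Thm: B}.
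\end{example}

\end{document}
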